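\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\hZ}{\widehat Z_N}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\poly}{poly}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Approximate counting via degree truncation]{Approximate Counting for Mixed $p$-Spin Glasses in Weak External Fields via Degree Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
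We give a short proof of Wu's approximate counting theorem for the Sherrington--Kirkpatrick (SK) model and mixed $p$-spin models. Below the second-moment threshold, with symmetric disorder and an external field of size $O(N^{-1/4})$, one can compute $\log Z_N$ to additive error $\varepsilon$ in time polynomial in $N$, $\varepsilon^{-1}$ and $\delta^{-1}$, with failure probability at most $\delta$ plus a disorder tail term. Earlier polynomial-time evaluations of the SK cluster expansion enumerate branching vertices and assemble each graph from paths and cycles. We replace this construction by a one-line recursion on polynomials of bounded degree, which removes one color class at a time. A single statistic of a hypergraph, its excess, controls both its second moment and the degree that the recursion needs. The argument treats all interaction orders and the field together, so it also covers mixtures of pair and higher-order interactions.
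\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and main results}

At high temperature, the partition function of a mean-field spin glass is well approximated by the small graphs in its cluster expansion~\cite{ALR87,DW23,DW26}. There are too many of these graphs to list in polynomial time. Three recent papers~\cite{HLMM26,SZ26,Wu26} overcome this by color coding. Among them, Wu~\cite{Wu26} allows general symmetric disorder and a weak external field. We reprove his main theorem with a simpler algorithm and analysis. Apart from textbook inequalities, the only result we quote is Borell's reverse hypercontractive inequality.

\subsection{Definitions}

Fix a finite nonempty set $\cP\subseteq\{2,3,\dots\}$ and numbers $a_p>0$ for $p\in\cP$. Put $P=\max\cP$. For $N\ge P$, let $\cE_N$ consist of the subsets of $[N]$ whose size lies in $\cP$. For $\sigma\in\{-1,1\}^N$ write $\sigma_e=\prod_{i\in e}\sigma_i$. The couplings $(J_e)_{e\in\cE_N}$ are independent copies of a symmetric random variable $J_0$ with $\E J_0^2=1$. The partition function is
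\[
Z_N=\sum_{\sigma\in\{-1,1\}^N}\exp\Bigl\{\beta\sum_{e\in\cE_N}\frac{a_{|e|}J_e}{N^{(|e|-1)/2}}\,\sigma_e+h\sum_{i=1}^N\sigma_i\Bigr\}.
\]
The SK model is the case $\cP=\{2\}$, $a_2=1$. The second-moment threshold $\beta_{\mathrm f}$ is given by
\[
\beta_{\mathrm f}^2=\inf_{0<x\le1}\frac{I(x)}{\xi(x)},\qquad
\xi(x)=\sum_{p\in\cP}\frac{a_p^2x^p}{p!},\qquad
I(x)=\tfrac{1+x}2\log(1+x)+\tfrac{1-x}2\log(1-x).
\]
It is positive because $I(x)\ge x^2/2$, and it equals $1$ for SK. We fix $0<\beta_0<\beta_{\mathrm f}$ and $\rho_0>0$, and assume throughout that
\begin{equation}\label{eq:range}
0\le\beta\le\beta_0,\qquad |h|\le\rho_0N^{-1/4}.
\end{equation}
All constants depend only on $\cP$, $(a_p)$, $\beta_0$ and $\rho_0$.

\subsection{Approximate counting problem}

Given $N,\beta,h,J$ and $\varepsilon,\delta\in(0,1)$, we want $\log Z_N$ to within $\varepsilon$. As in~\cite{Wu26}, we count exact operations. Real arithmetic, comparisons, elementary functions and drawing a uniform color have unit cost. The symbols $\E$ and $\pr$ refer to the disorder together with any random colors.

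\subsection{Main result}

\begin{theorem}\label{thm:main}
There are constants $C,c>0$ with the following property. Let $N\ge P$, let $(\beta,h)$ satisfy~\eqref{eq:range}, and let $\varepsilon,\delta\in(0,1)$. For every real array $J$ and every outcome of its random choices, Algorithm~\ref{alg:main} stops within $CN^C\varepsilon^{-C}\delta^{-C}$ operations. Its output $\widehat L_N$ satisfies
\[
\pr\bigl(|\widehat L_N-\log Z_N|>\varepsilon\bigr)\le\delta+\tau_N,\qquad
\tau_N=\sum_{p\in\cP}\binom Np\pr\bigl(|a_pJ_0|>cN^{(p-1)/2}\bigr).
\]
The algorithm is deterministic when $2\notin\cP$.
\end{theorem}

For SK and for $\cP\subseteq\{3,4,\dots\}$, these are all the guarantees of~\cite[Theorem~1.1]{Wu26}, obtained here for a different algorithm.

\begin{remark}
If $\E J_0^4<\infty$, then $\pr(|J_0|>v)=o(v^{-4})$ and hence $\tau_N\to0$. Mixtures containing both pair and higher-order interactions are excluded in~\cite{Wu26}, but they need no extra argument here.
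\end{remark}

\subsection{The algorithm}

We regard the field as an interaction of order one. Let $\cE=\cE_N\cup\{\{1\},\dots,\{N\}\}$, and call its members \emph{edges}. Set
\[
x_{\{i\}}=h,\qquad x_e=\frac{\beta a_{|e|}J_e}{N^{(|e|-1)/2}}\quad(e\in\cE_N),\qquad \omega_e=\tanh x_e\quad(e\in\cE).
\]
Write $\E_\sigma$ for the uniform average over spins. Since $e^{x_e\sigma_e}=(1+\omega_e\sigma_e)\cosh x_e$,
\begin{equation}\label{eq:normalize}
Z_N=2^N\Bigl(\prod_{e\in\cE}\cosh x_e\Bigr)\hZ,\qquad
\hZ=\E_\sigma\prod_{e\in\cE}(1+\omega_e\sigma_e).
\end{equation}
Only $\hZ$ has to be approximated. The constants $C_+,A,\gamma,s$ used below are defined in \eqref{eq:Cplus}, \eqref{eq:Agamma} and~\eqref{eq:sc}.

\begin{algorithm}[ht]
\caption{\textsc{LogApprox}$(N,\beta,h,J,\varepsilon,\delta)$}\label{alg:main}
\begin{algorithmic}[1]
\State Set $z=(\delta/(2C_+))^{1/s}$, $u=\delta\varepsilon^2z^2/8$ and $L=\lceil\gamma^{-1}\log(3C_+/u)\rceil$.
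\If{$L>N/2$}
\State Compute $T=\hZ$ by summing over all spin configurations.
\Else
\State Set $k=\lceil 2AL/\log(N/L)\rceil$ and $K=7k$.
\State Compute $T$ from~\eqref{eq:T-high} if $2\notin\cP$, and from~\eqref{eq:recursion} and~\eqref{eq:T-pair} if $2\in\cP$.
\EndIf
\State \Return $\widehat L_N=N\log2+\sum_{e\in\cE}\log\cosh x_e+\log T$, omitting $\log T$ if $T\le0$.
\end{algorithmic}
\end{algorithm}

\subsection{Ideas of the proof}

Expanding~\eqref{eq:normalize} writes $\hZ$ as a sum of orthogonal terms, one for each hypergraph whose degrees are all even. Hypergraphs with more than $L$ vertices contribute $e^{-\Omega(L)}$ in mean square. Among the others, each unit of \emph{excess}, defined in~\eqref{eq:excess}, gains a factor $(L/N)^{1/2}$. We may therefore discard excess above $k$, where $(N/L)^k$ is $e^{O(L)}$ up to a factor $N$. For this $k$, there are only $N^{O(1)}e^{O(L)}$ monomials of degree $O(k)$ in $N$ variables. So we can afford to compute with arbitrary polynomials of that degree.

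Without pair interactions, a hypergraph of small excess has small total degree. It then suffices to multiply out~\eqref{eq:normalize} and drop the terms of high degree.

Pair interactions allow long cycles, which have excess zero and large total degree. We color the vertices with $L$ colors and average out one color at a time. The next color is always one that occurs in the current monomial, if there is such a color. Along a cycle, the current monomial then records just the two loose ends. In general its degree is at most two plus the excess. Thus degree truncation again keeps every term that matters, and the algorithm never has to recognize a path, a cycle or a branching vertex.

A lower tail bound for $\hZ$ finally turns the mean-square estimate into an estimate for the logarithm.

\subsection{Related work}

The expansion is due to Aizenman, Lebowitz and Ruelle~\cite{ALR87}. Dey and Wu~\cite{DW23,DW26} extended it to weak fields and hypergraphs. Bencs, Huang, Lee, Liu and Regts~\cite{BHL25} obtained quasipolynomial-time counting below $\beta_{\mathrm f}$ through zero-freeness. For Gaussian SK at zero field, Hou, Liu and Yu~\cite{HLY26} count by simulated annealing.

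Color coding and dynamic programming over sets of colors come from Alon, Yuster and Zwick~\cite{AYZ95}. They, and Arvind and Raman~\cite{AR02} for counting, apply it to a given pattern of bounded treewidth. Our recursion is a form of vertex elimination in the same tradition, except that it sums over all patterns at once and chooses the elimination order as it goes. Hopkins and Steurer~\cite{HS17} used averages over random colorings to evaluate polynomials of random inputs.

Harbuzova, Lepsveridze, Majid and Moitra~\cite{HLMM26} and Schmidhuber and Zlokapa~\cite{SZ26} applied color coding to the SK expansion, for Gaussian disorder at zero field. Their algorithms are deterministic also for SK, which we do not claim. The first paper covers all finite mixtures, and uses the fact that each edge beyond the number of vertices costs a factor $1/N$. Our excess is a hypergraph version of that quantity. The second paper reaches the static transition when $2\notin\cP$.

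The closest work is~\cite{Wu26}, and we keep its outer frame. Lemmas~\ref{lem:orth} and~\ref{lem:mass}, the lower tail argument of Section~\ref{sec:lower} and the final step in Section~\ref{sec:final} follow that paper, and are proved again here. The new part is the approximation of $\hZ$. Lemma~\ref{lem:excess} replaces the two separate enumerations in~\cite[Lemmas~3.1 and~4.1]{Wu26}. Formula~\eqref{eq:T-high} replaces the inclusion--exclusion. Lemma~\ref{lem:recursion} replaces the enumeration of branching sets, the decomposition into paths and cycles, the tables for these pieces and their reassembly in~\cite[Sections~4.2--4.3]{Wu26}. It likewise avoids the corresponding decomposition in~\cite[Section~5 and Appendix~A]{HLMM26}.

\subsection{AI disclosure}

This paper was written by an AI model. Its proofs have not been formally verified.

\section{Cluster expansion and second moment estimates}

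This section identifies the terms of $\hZ$ that an approximation has to get right.

\subsection{Expansion and orthogonality}

A \emph{graph} is a subset $\Gamma\subseteq\cE$. Let $V(\Gamma)$ be the union of its edges, let $\deg_\Gamma(v)$ be the number of its edges containing $v$, and put $\omega(\Gamma)=\prod_{e\in\Gamma}\omega_e$. Call $\Gamma$ \emph{even} if all its degrees are even. The average $\E_\sigma\prod_{e\in\Gamma}\sigma_e$ is $1$ for even $\Gamma$ and $0$ otherwise, so
\begin{equation}\label{eq:expansion}
\hZ=\sum_{\Gamma\text{ even}}\omega(\Gamma).
\end{equation}

\begin{lemma}\label{lem:orth}
Let $(w_\Gamma)$ be an array of bounded random variables that is independent of $J$. Then
\[
\E\Bigl(\sum_{\Gamma\text{ even}}w_\Gamma\,\omega(\Gamma)\Bigr)^2=\sum_{\Gamma\text{ even}}\E w_\Gamma^2\;\E\omega(\Gamma)^2 .
\]
\end{lemma}

\begin{proof}
The symmetric difference of two distinct even graphs is even and nonempty. It cannot consist of singletons only, so it contains some $e\in\cE_N$. The weight $\omega_e$ is centered and independent of all other factors. Hence every cross term has mean zero.
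\end{proof}

\subsection{Second moments and the excess tail}

Since $|\tanh x|\le|x|$, we have $\E\omega(\Gamma)^2\le\prod_{e\in\Gamma}r_{|e|}$, where
\[
r_1=\rho_0^2N^{-1/2},\qquad r_p=\beta_0^2a_p^2N^{1-p}\quad(p\in\cP).
\]
Put $\beta_+=(\beta_0+\beta_{\mathrm f})/2$ and $\theta=\beta_0/\beta_+\in(0,1)$. Define $\eta\in(0,1/2)$ by $\beta_+^2=(1-2\eta)\beta_{\mathrm f}^2$, and let
\begin{equation}\label{eq:Cplus}
C_+=\frac2\eta\exp\Bigl\{\frac{\beta_+^2\xi''(1)}2+\frac{\rho_0^4}{2\eta\theta^4}\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:mass}
We have $\sum_{\Gamma\text{ even}}\theta^{-2|\Gamma|}\,\E\omega(\Gamma)^2\le C_+$.
\end{lemma}

\begin{proof}
The sum is at most $\E_\sigma\exp\{\theta^{-2}\sum_{e\in\cE}r_{|e|}\sigma_e\}$. Indeed, when the exponential is expanded every term has nonnegative mean, and the terms that repeat no edge give $\sum_{\Gamma\text{ even}}\prod_{e\in\Gamma}\theta^{-2}r_{|e|}$.

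Let $m=N^{-1}\sum_i\sigma_i$. At most $\binom p2N^{p-1}$ tuples in $[N]^p$ repeat an index, so $p!\sum_{|e|=p}\sigma_e\le N^p|m|^p+\binom p2N^{p-1}$. Therefore
\[
\theta^{-2}\sum_{e\in\cE}r_{|e|}\sigma_e
\le\beta_+^2N\xi(|m|)+\frac{\beta_+^2\xi''(1)}2+\frac{\rho_0^2}{\theta^2}\sqrt N|m|.
\]
The first term on the right is at most $(1-2\eta)NI(m)$, by the definition of $\beta_{\mathrm f}$. The last is at most $\eta Nm^2/2+\rho_0^4/(2\eta\theta^4)$, and $m^2/2\le I(m)$. It remains to show that $\E_\sigma e^{(1-\eta)NI(m)}\le2/\eta$. By Chernoff's bound, $NI(m)$ exceeds $v\ge0$ with probability at most $2e^{-v}$. Integrating this tail gives the bound $1+2(1-\eta)/\eta\le2/\eta$.
\end{proof}

The \emph{excess} of an even graph is
\begin{equation}\label{eq:excess}
\ex(\Gamma)=\sum_{v\in V(\Gamma)}\bigl(\deg_\Gamma(v)-2\bigr)+\sum_{e\in\Gamma}(|e|-2)_+ ,
\end{equation}
where $x_+=\max\{x,0\}$. Every summand is nonnegative. Let $B$ be the largest of $\rho_0^2$ and the numbers $\beta_0^2a_p^2$, and set
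\begin{equation}\label{eq:Agamma}
A=4+PB,\qquad \gamma=\min\{1,(2/P)\log(1/\theta)\}.
\end{equation}

\begin{lemma}\label{lem:excess}
For $1\le L\le N$ and $k\ge0$,
\[
\sum_{\substack{\Gamma\text{ even}\\|V(\Gamma)|\le L,\ \ex(\Gamma)>k}}\E\omega(\Gamma)^2\le e^{(1+PB)L}\,(L/N)^{k/2}.
\]
\end{lemma}

\begin{proof}
Let $t=L/N$ and $\alpha_e=|e|+(|e|-2)_+$. Thus $\alpha_e=1$ for singletons and $\alpha_e=2|e|-2$ otherwise. In both cases
\[
r_{|e|}\le BN^{-\alpha_e/2}\le t^{\alpha_e/2}BL^{1-|e|}.
\]
Since $\sum_{e\in\Gamma}\alpha_e=2|V(\Gamma)|+\ex(\Gamma)$, each graph in the sum satisfies
\[
\E\omega(\Gamma)^2\le t^{k/2}\,t^{|V(\Gamma)|}\prod_{e\in\Gamma}BL^{1-|e|}.
\]
Fix a set $V$ of at most $L$ vertices. Summing the last product over all graphs inside $V$ gives at most $\prod_{p=1}^P(1+BL^{1-p})^{L^p}\le e^{PBL}$. Finally, $\sum_{V\subseteq[N]}t^{|V|}=(1+t)^N\le e^L$.
\end{proof}

From here to the end of Section~\ref{sec:pair}, we fix an integer $1\le L\le N/2$ and put
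\begin{equation}\label{eq:cutoffs}
k=\Bigl\lceil\frac{2AL}{\log(N/L)}\Bigr\rceil\ge1,\qquad K=7k.
\end{equation}

\begin{proposition}\label{prop:criterion}
Let $T=\sum_{\Gamma\text{ even}}w_\Gamma\,\omega(\Gamma)$, with $(w_\Gamma)$ as in Lemma~\ref{lem:orth}. Suppose that
\begin{equation}\label{eq:criterion}
\E(w_\Gamma-1)^2\le
\begin{cases}
e^{-L}&\text{if }|V(\Gamma)|\le L\text{ and }\ex(\Gamma)\le k,\\
e^{2L}&\text{if }|V(\Gamma)|\le L\text{ and }\ex(\Gamma)>k,\\
1&\text{if }|V(\Gamma)|>L.
\end{cases}
\end{equation}
Then $\E(T-\hZ)^2\le3C_+e^{-\gamma L}$.
\end{proposition}

\begin{proof}
By~\eqref{eq:expansion} and Lemma~\ref{lem:orth}, the error equals $\sum_{\Gamma\text{ even}}\E(w_\Gamma-1)^2\,\E\omega(\Gamma)^2$. The first class of graphs contributes at most $C_+e^{-L}$, by Lemma~\ref{lem:mass}. The second contributes at most $e^{2L}e^{(1+PB)L}e^{-AL}=e^{-L}$, by Lemma~\ref{lem:excess}. Graphs in the third class have more than $L/P$ edges, so they contribute at most $C_+\theta^{2L/P}$, again by Lemma~\ref{lem:mass}.
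\end{proof}

\section{Mixed $p$-spin models with $p\ge3$}\label{sec:high}

Introduce commuting variables $y_1,\dots,y_N$, subject to no relations, and write
\[
y_e=\prod_{i\in e}y_i,\qquad y_\Gamma=\prod_{e\in\Gamma}y_e=\prod_{i=1}^Ny_i^{\deg_\Gamma(i)}.
\]
For a polynomial $Q$, let $[Q]_K$ be its part of total degree at most $K$. Let $D$ be the number of monomials of degree at most $K$. If polynomials are stored as lists of $D$ coefficients, a truncated product $[QQ']_K$ costs $\poly(N,D)$ operations. The same holds for a truncated product of at most $|\cE|\le PN^P$ factors, since we may truncate after each multiplication.

When $2\notin\cP$, the algorithm takes
\begin{equation}\label{eq:T-high}
T=\text{the sum of the coefficients of the square monomials in }\Bigl[\prod_{e\in\cE}(1+\omega_ey_e)\Bigr]_K .
\end{equation}

\begin{proposition}\label{prop:high}
If $2\notin\cP$, then~\eqref{eq:T-high} satisfies the hypotheses of Proposition~\ref{prop:criterion}. It is computed deterministically in $\poly(N,D)$ operations.
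\end{proposition}

\begin{proof}
The cost was noted above. The coefficient $w_\Gamma$ of an even graph is $1$ if $\deg y_\Gamma\le K$ and $0$ otherwise. So it suffices to prove $\deg y_\Gamma\le7\ex(\Gamma)$. Each vertex of $\Gamma$ lies in at least two edges, at most one of which is a singleton. Hence the edges of size at least three cover $V(\Gamma)$, and
\[
|V(\Gamma)|\le3\sum_{e\in\Gamma}(|e|-2)_+\le3\ex(\Gamma).
\]
It follows that $\deg y_\Gamma=\sum_v\deg_\Gamma(v)\le2|V(\Gamma)|+\ex(\Gamma)\le7\ex(\Gamma)$.
\end{proof}

\section{The SK model and general mixtures}\label{sec:pair}

This section applies to every $\cP$. We first describe the recursion for one coloring, and then average over colorings.

\subsection{Removing one color at a time}

Fix a coloring $\chi:[N]\to[L]$, and give $y_i$ the color $\chi(i)$. For each color $j$, let
\[
Q_j=\prod_{e\in\cE:\ j\in\chi(e)}(1+\omega_ey_e).
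\]
Define a linear map $\Pi_j$ on polynomials as follows. If a monomial contains exactly one variable of color $j$, and the exponent of that variable is even, then $\Pi_j$ sets that variable equal to $1$. Every other monomial is sent to $0$.

For $S\subseteq[L]$ we define a linear functional $f_S$ on polynomials of degree at most $K$. Let $f_\varnothing$ be the constant term. For $S\neq\varnothing$ and a monomial $M$, let $j$ be the smallest color in $S$ that occurs in $M$, or $j=\min S$ if there is none. Then set
\begin{equation}\label{eq:recursion}
f_S(M)=f_{S\setminus\{j\}}\bigl(\Pi_j[MQ_j]_K\bigr).
\end{equation}

To describe what this computes, call a graph $\Gamma$ a \emph{completion} of $(S,M)$ if
\[
My_\Gamma=\prod_{i\in S}y_{v_i}^{d_i},\qquad\text{where }\chi(v_i)=i\text{ and each }d_i\text{ is even and positive}.
\]
For a completion, put
\[
\Phi(S,M,\Gamma)=\max\{\deg M,2\}+\sum_{i\in S}(d_i-2)+\sum_{e\in\Gamma}(|e|-2)_+ .
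\]
The completions of $(S,1)$ are the even graphs for which $\chi$ maps $V(\Gamma)$ bijectively onto $S$. For these, $\Phi(S,1,\Gamma)=2+\ex(\Gamma)$.

\begin{lemma}\label{lem:recursion}
For $S\subseteq[L]$ and a monomial $M$ of degree at most $K$,
\[
f_S(M)=\sum_{\Gamma\in\cG(S,M)}\omega(\Gamma),
\]
where $\cG(S,M)$ is a set of completions of $(S,M)$ that does not depend on the weights $\omega$. It contains every completion with $\Phi(S,M,\Gamma)\le K/2$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. For $S=\varnothing$, a completion exists only if $M=1$, and then it is the empty graph. This agrees with $f_\varnothing$.

Let $S\ne\varnothing$, let $j$ be as in~\eqref{eq:recursion}, and put $S'=S\setminus\{j\}$. Let $F$ range over sets of edges that each contain a vertex of color $j$, and write $M_F=\Pi_j(My_F)$. Expanding $Q_j$ and using the induction hypothesis gives
\[
f_S(M)=\sum_{\substack{F:\ M_F\neq0,\\ \deg(My_F)\le K}}\ \sum_{\Gamma'\in\cG(S',M_F)}\omega(F)\,\omega(\Gamma').
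\]
Here $\Gamma'$ has no vertex of color $j$. So $F$ and $\Gamma'$ are disjoint, and both can be recovered from their union. This union is a completion of $(S,M)$. We let $\cG(S,M)$ be the set of these unions.

Now let $\Gamma$ be any completion of $(S,M)$ with $\Phi:=\Phi(S,M,\Gamma)\le K/2$. Let $F$ be the set of its edges containing $v_j$, and let $\Gamma'=\Gamma\setminus F$. Then $My_F=y_{v_j}^{d_j}M_F$, and $\Gamma'$ is a completion of $(S',M_F)$. If $b$ is the exponent of $y_{v_j}$ in $M$, then $|F|=d_j-b$. Using $|e|\le2+(|e|-2)_+$, we obtain
\[
\deg M_F=\deg M+\sum_{e\in F}|e|-d_j
\le(\deg M+2-2b)+(d_j-2)+\sum_{e\in F}(|e|-2)_+ .
\]
All colors of $M$ lie in $S$, so the choice of $j$ ensures that $b\ge1$ or $M=1$. In either case $\deg M+2-2b\le\max\{\deg M,2\}$. The other two terms on the right are nonnegative, and they are exactly what the two sums in $\Phi$ lose on passing to $(S',M_F,\Gamma')$. Hence
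\[
\Phi(S',M_F,\Gamma')\le\Phi.
\]
In particular $\deg M_F\le\Phi$. Also $d_j\le\Phi$, so $\deg(My_F)=\deg M_F+d_j\le K$. By induction $\Gamma'\in\cG(S',M_F)$, and therefore $\Gamma\in\cG(S,M)$.
\end{proof}

\subsection{Averaging over colorings}

Under a uniformly random coloring, $n\le L$ given vertices receive distinct colors with probability
\[
\pi_n=\prod_{i=0}^{n-1}\Bigl(1-\frac iL\Bigr)\ge\frac{L!}{L^L}\ge e^{-L}.
\]
Draw $R=8^L$ independent uniform colorings $\chi_1,\dots,\chi_R$, independently of $J$. Write $f_S^{(\ell)}$ for the functionals associated with $\chi_\ell$. When $2\in\cP$, the algorithm takes
\begin{equation}\label{eq:T-pair}
T=\frac1R\sum_{\ell=1}^R\ \sum_{S\subseteq[L]}\frac{f^{(\ell)}_S(1)}{\pi_{|S|}}.
\end{equation}

\begin{proposition}\label{prop:pair}
The estimate~\eqref{eq:T-pair} satisfies the hypotheses of Proposition~\ref{prop:criterion}. For every outcome of the colorings, it is computed in $16^L\poly(N,D)$ operations.
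\end{proposition}

\begin{proof}
By Lemma~\ref{lem:recursion}, $T=\sum_{\Gamma\text{ even}}w_\Gamma\,\omega(\Gamma)$ with coefficients that depend only on the colorings. Let $n=|V(\Gamma)|$. For a given $\ell$, the graph $\Gamma$ can occur only in the term $S=\chi_\ell(V(\Gamma))$, and only if $|S|=n$. Thus $w_\Gamma=0$ if $n>L$, and $0\le w_\Gamma\le1/\pi_n\le e^L$ otherwise. This gives the last two cases of~\eqref{eq:criterion}.

Suppose that $n\le L$ and $\ex(\Gamma)\le k$. Then $2+\ex(\Gamma)\le K/2$, so $\Gamma$ occurs exactly when $\chi_\ell$ is injective on $V(\Gamma)$. Hence $R\pi_nw_\Gamma$ is binomial with parameters $R$ and $\pi_n$, and
\[
\E(w_\Gamma-1)^2=\frac{1-\pi_n}{R\pi_n}\le\frac{e^L}{8^L}\le e^{-L}.
\]

For each coloring, we compute the polynomials $[Q_j]_K$ and tabulate the $2^LD$ values $f_S(M)$ in order of increasing $|S|$. By~\eqref{eq:recursion}, each value needs one truncated product and a linear combination of at most $D$ earlier values. There are $8^L$ colorings.
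\end{proof}

\section{Proof of the main result}

It remains to bound the cost of our cutoffs and to pass from $\hZ$ to its logarithm.

\subsection{The cost of the cutoffs}

\begin{proposition}\label{prop:mean-square}
The number $T$ in Algorithm~\ref{alg:main} satisfies $\E(T-\hZ)^2\le u$. It is computed in $N^{O(1)}e^{O(L)}$ operations, deterministically if $2\notin\cP$.
\end{proposition}

\begin{proof}
If $L>N/2$, then $T=\hZ$ and the sum has $2^N\le4^L$ terms. Otherwise, Propositions~\ref{prop:criterion}, \ref{prop:high} and~\ref{prop:pair} bound the error by $3C_+e^{-\gamma L}\le u$ and the cost by $16^L\poly(N,D)$. To bound $D$, let $t=L/N\le1/2$, so that $1-t\ge4^{-t}$. Summing over all monomials $M$,
\[
D\le t^{-K}\sum_Mt^{\deg M}=t^{-K}(1-t)^{-N}\le t^{-7k}4^L.
\]
By~\eqref{eq:cutoffs}, $t^{-k}\le Ne^{2AL}$. Hence $D\le N^7e^{14AL}4^L$.
\end{proof}

\subsection{Lower tail bound for $\hZ$}\label{sec:lower}

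For functions on $\{-1,1\}^n$ with the uniform measure, let $\|g\|_q=(\E g^q)^{1/q}$. Let $\mathsf N_\theta$ be the linear operator that multiplies each character $\prod_{i\in U}\epsilon_i$ by $\theta^{|U|}$. We use the following inequality of Borell~\cite{Bor82}; see also~\cite[Section~3]{MORSS06} and~\cite{MOS13}.

\begin{lemma}[Reverse hypercontractivity]\label{lem:borell}
Let $q<q'<1$ be nonzero, and let $0\le\theta\le\sqrt{(1-q')/(1-q)}$. Then $\|\mathsf N_\theta g\|_q\ge\|g\|_{q'}$ for every $g:\{-1,1\}^n\to(0,\infty)$.
\end{lemma}

With $\theta=\beta_0/\beta_+$ as before, define
\begin{equation}\label{eq:sc}
s=\frac{1-\theta^2}{1+\theta^2}\in(0,1),\qquad c=\frac1{\beta_+}.
\end{equation}

\begin{proposition}\label{prop:lower}
For every $z>0$, we have $\pr(\hZ<z)\le C_+z^s+\tau_N$.
\end{proposition}

\begin{proof}
By symmetry we may write $J_e=\epsilon_e|J_e|$, with independent uniform signs $\epsilon_e$ that are independent of the magnitudes. Let $\mathcal B$ be the event that $|a_{|e|}J_e|\le cN^{(|e|-1)/2}$ for all $e\in\cE_N$. It depends only on the magnitudes, and $\pr(\mathcal B^{\mathrm c})\le\tau_N$. Fix the magnitudes and consider the following function of the signs:
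\[
g=\E_\sigma\prod_{i=1}^N(1+\omega_{\{i\}}\sigma_i)\prod_{e\in\cE_N}\Bigl(1+\frac{\omega_e}\theta\sigma_e\Bigr)
=\sum_{\Gamma\text{ even}}\theta^{-|\Gamma\cap\cE_N|}\,\omega(\Gamma).
\]
Each $\omega(\Gamma)$ is a multiple of the character of $\Gamma\cap\cE_N$, and this set is empty only for the empty even graph. Hence $\mathsf N_\theta g=\hZ$ and $\E_\epsilon g=1$. On $\mathcal B$ we have $|\omega_e|\le\tanh\theta<\theta$ for $e\in\cE_N$, so $g>0$.

On $\mathcal B$, apply Lemma~\ref{lem:borell} with $q=-s$ and $q'=s$. Then use H\"older's inequality in the form $1=(\E_\epsilon g)^{2-s}\le\E_\epsilon g^s\,(\E_\epsilon g^2)^{1-s}$, together with $\E_\epsilon g^2\ge1$. This gives
\[
\E_\epsilon\hZ^{-s}\le(\E_\epsilon g^s)^{-1}\le(\E_\epsilon g^2)^{1-s}\le\E_\epsilon g^2 .
\]
Averaging over the magnitudes and using Lemmas~\ref{lem:orth} and~\ref{lem:mass}, we get $\E[\hZ^{-s}\mathbf 1_{\mathcal B}]\le\E g^2\le C_+$. Markov's inequality finishes the proof.
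\end{proof}

\subsection{Proof of the main theorem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z$ and $u$ be as in Algorithm~\ref{alg:main}. Proposition~\ref{prop:lower}, Proposition~\ref{prop:mean-square} and Markov's inequality give
\[
\pr(\hZ<z)\le\frac\delta2+\tau_N,\qquad
\pr\Bigl(|T-\hZ|>\frac{\varepsilon z}2\Bigr)\le\frac{4u}{\varepsilon^2z^2}=\frac\delta2 .
\]
Outside these two events, $|T/\hZ-1|\le\varepsilon/2\le1/2$. Then $T>0$ and $|\log T-\log\hZ|\le\varepsilon$, which by~\eqref{eq:normalize} means $|\widehat L_N-\log Z_N|\le\varepsilon$. Finally, $L=O(1+\log(1/\varepsilon)+\log(1/\delta))$. So the cost $N^{O(1)}e^{O(L)}$ in Proposition~\ref{prop:mean-square}, together with that of the explicit terms in $\widehat L_N$, is at most $CN^C\varepsilon^{-C}\delta^{-C}$.
\end{proof}

\end{document}
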